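\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\widetilde{\mathfrak{S}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\paths}{\operatorname{paths}}

\begin{document}

\title{Flag positive posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of $(\P,\rho)$-partitions of a naturally labeled poset $\P$ is a polynomial in the gaps between the values of $\rho$. For constant $\rho$ it is the order polynomial. Ferroni, Morales and Panova proved that the order polynomial of a skew shape has nonnegative coefficients, and they conjectured the same for cylindric skew shapes, for shifted skew shapes, and for posets of width two. We settle all three cases. For cylindric and shifted shapes we prove positivity for every choice of upper and lower bounds. The proofs rest on two formulas for the linear coefficient, one in terms of disjoint paths on a cylinder and one in terms of the exit probabilities of a random walk. The third case is false, already for two chains joined by two relations. As applications, we obtain new Ehrhart positive polytopes, and we show that Richardson varieties in spinor varieties have Hilbert polynomials with nonnegative coefficients.
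\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:intro}

Stanley's theory of $\P$-partitions \cite{Sta72} attaches to a finite poset $\P$ its \emph{order polynomial} $\Omega_\P(t)$, which counts the order preserving maps from $\P$ to $[t]=\{1,\ldots,t\}$. Assaf and Bergeron \cite{AB20} gave each element $v$ its own upper bound $\rho(v)$. They called the resulting maps $(\P,\rho)$-partitions, and they found conditions under which the generating function is positive in the slide basis. We study positivity in the bounds themselves. Once the relative order of the bounds is fixed, the number of $(\P,\rho)$-partitions is a polynomial in the gaps between consecutive bounds, and the same is true when lower bounds are allowed too. We call $\P$ \emph{flag positive} if all of these polynomials have nonnegative coefficients (Definition~\ref{def:flag}).

Flag positivity is a strong requirement. It fails for one element lying below four incomparable ones, where the order polynomial $1^4+\cdots+t^4$ has linear term $-t/30$. Even the weaker property that $\Omega_\P(t+1)$ has nonnegative coefficients, which is Ehrhart positivity of the order polytope, can fail \cite{LT19}.

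Fomin and Kirillov \cite{FK97} showed that $\Omega_\P(t)$ has nonnegative coefficients when $\P$ is a Young diagram. Ferroni, Morales and Panova \cite{FMP25} extended this to skew shapes and to circular fences. Jochemko and Menon \cite{JM26} derived a multivariate version for marked order polytopes. The coefficients have since been interpreted combinatorially for fences \cite{Kah26} and for skew shapes \cite{Til26}.

Ferroni, Morales and Panova conjectured that three further classes of posets have order polynomials with nonnegative coefficients: cylindric skew shapes, shifted skew shapes, and posets of width two. Our main theorem decides each of these.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every cylindric skew shape is flag positive.
\item Every shifted skew shape is flag positive.
\item Let $\P_m$ consist of two chains $x_1\prec\cdots\prec x_m$ and $y_1\prec\cdots\prec y_m$, with the further relations $x_1\prec y_{m-4}$ and $x_5\prec y_m$. For every $m\ge 44$, the linear coefficient of $\Omega_{\P_m}(t)$ is negative.
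\end{enumerate}
In particular, the conjecture of Ferroni, Morales and Panova is true for cylindric and shifted skew shapes, and false for posets of width two.
\end{theorem}

We follow \cite{FMP25} in reducing positivity to the sign of the linear coefficient, and in computing that coefficient by differentiating a lattice path formula at $t=0$. For an ordinary skew shape only one term of the determinant survives. For a cylindric or shifted shape many terms survive, and they have both signs. The new point is that the matrix at $t=0$ still counts lattice paths. On the cylinder, this lets us apply the Lindstr\"om--Gessel--Viennot lemma a second time, to the cofactors, and the result is a formula without signs (Theorem~\ref{thm:cyl}). For shifted shapes the determinant becomes a Pfaffian and some cancellation remains. We express what remains through the exit probabilities of a random walk, so that positivity comes down to the fact that a probability lies between $0$ and $1$ (Theorem~\ref{thm:shifted}).

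Section~\ref{sec:review} recalls the reduction to linear coefficients. Sections~\ref{sec:cyl}, \ref{sec:shifted} and~\ref{sec:width} prove the three parts of Theorem~\ref{thm:main}, and Section~\ref{sec:applications} gives two applications.

%
\section{Order polynomials and $(\P,\rho)$-partitions}
%
\label{sec:review}

All posets are finite and naturally labeled, so a $\P$-partition is an order preserving map from $\P$ to the positive integers. A subposet is \emph{convex} if it has the form $J\setminus I$ for order ideals $I\subseteq J$. For positive integers $a,b$ we write
\[
B(a,b)=\frac{(a-1)!\,(b-1)!}{(a+b-1)!}=\int_0^1 x^{a-1}(1-x)^{b-1}\,dx .
\]

\subsection{The linear coefficient}

Let $c(\P)=\Omega_\P'(0)$. If $\P$ has $n\ge1$ elements and $w_k$ of its linear extensions have $k$ descents, then $\Omega_\P(t)=\sum_k w_k\binom{t+n-1-k}{n}$ by \cite{Sta72}. Therefore
\begin{equation}\label{e:descents}
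c(\P)=\sum_k(-1)^k\,w_k\,\frac{k!\,(n-1-k)!}{n!}.
\end{equation}
The order polynomial is multiplicative over components and vanishes at $0$, so $c(\P)=0$ whenever $\P$ is disconnected.

We order $\Z^2$ componentwise and draw the cell $(i,j)$ in row $i$ and column $j$, as in a matrix. Skew shapes inherit this order.

\begin{theorem}[\cite{FMP25}]\label{thm:FMP}
If $\P$ is a connected skew shape with $h$ rows and $w$ columns, then $c(\P)=B(h,w)$.
\end{theorem}

\subsection{Flag positivity}

\begin{definition}\label{def:flag}
Let $\alpha,\beta\colon\P\to[r]$ be maps with $\alpha\le\beta$. Given nonnegative integers $g_1,\ldots,g_r$, put $\rho_j=g_1+\cdots+g_j$ and $\rho_0=0$. Let $\Omega_\P^{\alpha,\beta}(g_1,\ldots,g_r)$ be the number of $\P$-partitions $f$ with
\[
\rho_{\alpha(v)-1}<f(v)\le\rho_{\beta(v)}\qquad\text{for all }v\in\P .
\]
We say that $\P$ is \emph{flag positive} if, for all $r$, $\alpha$ and $\beta$, this is a polynomial in $g_1,\ldots,g_r$ with nonnegative coefficients.
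\end{definition}

When $\alpha$ is identically $1$, we are counting the $(\P,\rho)$-partitions of \cite{AB20} for the restriction $\rho(v)=\rho_{\beta(v)}$. When $r=1$ we recover $\Omega_\P$.

In the next proposition, the implication (3)$\Rightarrow$(2) is the positivity criterion of \cite{FMP25} (see also \cite{SWZ03}), and (2)$\Rightarrow$(1) is in the spirit of \cite{JM26}. We include the short proof.

\begin{proposition}\label{prop:reduction}
The following are equivalent for a poset $\P$.
\begin{enumerate}
\item $\P$ is flag positive.
\item $\Omega_C(t)$ has nonnegative coefficients for every convex subposet $C$.
\item $c(C)\ge0$ for every connected convex subposet $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recording the order ideals $I_j=\{v: f(v)\le\rho_j\}$ gives
\begin{equation}\label{e:layers}
\Omega_\P^{\alpha,\beta}(g_1,\ldots,g_r)=\sum_{\varnothing=I_0\subseteq\cdots\subseteq I_r=\P}\ \prod_{j=1}^r\Omega_{I_j\setminus I_{j-1}}(g_j),
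\end{equation}
where the sum is over the chains with $v\in I_{\beta(v)}\setminus I_{\alpha(v)-1}$ for all $v$. Thus (2) implies (1).

Let $Z(t)$ be the matrix indexed by order ideals whose $(I,J)$ entry is $\Omega_{J\setminus I}(t)$ if $I\subseteq J$, and is $0$ otherwise. The same decomposition gives $Z(s+t)=Z(s)Z(t)$, and $Z(0)$ is the identity. Hence $Z(t)=\exp(tZ'(0))$. Under (3) the matrix $Z'(0)$ is nonnegative, and (2) follows.

Finally, let $C=J\setminus I$. Take $\alpha=\beta$ equal to $1$ on $I$, to $2$ on $C$, and to $3$ elsewhere. Then \eqref{e:layers} is $\Omega_I(g_1)\Omega_C(g_2)\Omega_{\P\setminus J}(g_3)$. Order polynomials have positive leading coefficients, so (1) implies (3).
\end{proof}

%
\section{Cylindric shapes}
%
\label{sec:cyl}

Fix positive integers $h$ and $w$. A \emph{cylindric partition} is a weakly decreasing sequence of integers $\lambda=(\lambda_i)_{i\in\Z}$ with $\lambda_{i+h}=\lambda_i-w$.

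\begin{definition}[\cite{GK97}]
Let $\mu$ and $\lambda$ be cylindric partitions with $\mu_i\le\lambda_i$ for all $i$. The \emph{cylindric skew shape} $\lambda/\mu$ is the set of cells $(i,j)$ with $\mu_i<j\le\lambda_i$, taken modulo $(i,j)\sim(i+h,j-w)$, with the order induced from $\Z^2$.
\end{definition}

An order preserving map on $\lambda/\mu$ is a periodic filling of the cells that weakly increases along rows and down columns. Every convex subposet of a cylindric skew shape is again a cylindric skew shape.

\subsection{Periodic lattice paths}

Our lattice paths lie in the Cartesian plane and take unit steps east and north. Let $\paths(S,E)$ be the number of paths from $S$ to $E$. We will use the following observation twice.
\begin{itemize}
\item[($*$)] Suppose that $S'$ is strictly north and weakly west of $S$, and that $E'$ is strictly north and strictly west of $E$. Then every path from $S$ to $E'$ meets every path from $S'$ to $E$.
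\end{itemize}

Let $\aff_k$ be the group of bijections $\sigma$ of $\Z$ with $\sigma(i+k)=\sigma(i)+k$ and $\sum_{i=1}^k(\sigma(i)-i)=0$. Let $\sgn(\sigma)$ be the sign of the permutation that $\sigma$ induces on $\Z/k\Z$. A \emph{staircase of period $(k,\tau)$} is a sequence of lattice points $(A_i)_{i\in\Z}$ such that $A_{i+1}$ is strictly north and strictly west of $A_i$, and $A_{i+k}=A_i+\tau$. A family of paths is \emph{periodic} if it is invariant under translation by $\tau$.

The next lemma is the cylindric form, due to Gessel and Krattenthaler \cite{GK97}, of the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85}.

\begin{lemma}\label{lem:LGV}
Let $(S_i)$ and $(E_i)$ be staircases of period $(k,\tau)$. The number of periodic families of pairwise disjoint paths from $S_i$ to $E_i$, for $i\in\Z$, is
\[
\sum_{\sigma\in\aff_k}\sgn(\sigma)\prod_{i=1}^k\paths(S_{\sigma(i)},E_i).
\]
\end{lemma}

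\begin{proof}
Project to the cylinder $\Z^2/\Z\tau$, which is an acyclic directed graph. The sum becomes a signed count of families of $k$ paths joining the classes of the $S_i$ to the classes of the $E_i$. The condition $\sum(\sigma(i)-i)=0$ says that the steps of these paths add up to $\sum_{i=1}^k(E_i-S_i)$. Exchanging the tails of two paths at a common point preserves this condition and reverses the sign. So the usual involution cancels all families but the disjoint ones. For a disjoint family, ($*$) shows that $\sigma$ is increasing, and then $\sigma$ is the identity.
\end{proof}

Given $\lambda/\mu$, put $\tau=(-w-h,h)$ and
\[
S_i=(\mu_i-i,\ i+1),\qquad E_i(t)=(\lambda_i-i,\ t+i).
\]
These are staircases of period $(h,\tau)$. Let $f$ be a periodic filling with entries in $[t]$ and weakly increasing rows. Encode row $i$ as the path from $S_i$ to $E_i(t)$ in which the cell $(i,j)$ gives the east step ending at $(j-i,\ f(i,j)+i)$. The columns of $f$ weakly increase exactly when these paths are disjoint. By Lemma~\ref{lem:LGV},
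\begin{equation}\label{e:GK}
\Omega_{\lambda/\mu}(t)=\sum_{\sigma\in\aff_h}\sgn(\sigma)\prod_{i=1}^h M_{i,\sigma(i)}(t),
\qquad
M_{ij}(t)=\binom{\lambda_i-\mu_j+t-1}{\lambda_i-\mu_j-i+j},
\end{equation}
where $M_{ij}=0$ if the lower index is negative. Here $M_{ij}(t)=\paths(S_j,E_i(t))$ for all $t\ge1$, since the upper index is nonnegative whenever the lower one is. The entry $M_{ij}$ vanishes when $j-i$ is sufficiently negative, so only finitely many $\sigma$ contribute. Thus \eqref{e:GK} is an identity of polynomials.

\subsection{The linear coefficient of a cylindric shape}

Suppose that $h\ge2$. Let $s_i\in\aff_h$ exchange $j$ and $j+1$ for all $j\equiv i \pmod h$, and for $L\ge0$ let
\[
\sigma_{i,L}=s_{i+L-1}\cdots s_{i+1}s_i .
\]
This permutation sends $i$ to $i+L$, is increasing on $\Z\setminus(i+h\Z)$, and has sign $(-1)^L$. Let $N_{i,L}$ be the number of periodic families of pairwise disjoint paths from $S_{\sigma_{i,L}(j)}$ to $E_j(0)$, where $j$ runs over $\Z\setminus(i+h\Z)$.

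\begin{theorem}\label{thm:cyl}
If $h\ge2$ and $\lambda_i>\mu_i$ for all $i$, then
\[
c(\lambda/\mu)=\sum_{i=1}^h\ \sum_{L\ge0}N_{i,L}\;B(\lambda_i-\mu_{i+L},\,L+1).
\]
\end{theorem}

\begin{proof}
For $L\ge0$ the integer $m=\lambda_i-\mu_{i+L}$ is positive, and $M_{i,i+L}(t)=\binom{m+t-1}{m+L}$. This polynomial is divisible by $t$, and
\begin{equation}\label{e:Mprime}
M_{i,i+L}'(0)=(-1)^L\,\frac{(m-1)!\,L!}{(m+L)!}=(-1)^LB(m,L+1).
\end{equation}
We also have
\begin{equation}\label{e:Mzero}
M_{ij}(0)=\paths(S_j,E_i(0))\qquad\text{for all }i,j.
\end{equation}
Indeed, both sides vanish for $j\ge i$. For $j<i$, both count the words with $\lambda_i-\mu_j-i+j$ east steps and $i-j-1$ north steps.

Differentiate \eqref{e:GK} at $t=0$. Every $\sigma\in\aff_h$ has $\sigma(j)\ge j$ for some $j\in[h]$, and the corresponding factor vanishes at $0$. So a term can survive only if the derivative falls on a factor $M_{i,\sigma(i)}$ with $\sigma(i)\ge i$. Hence
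\[
c(\lambda/\mu)=\sum_{i=1}^h\sum_{L\ge0}M_{i,i+L}'(0)\sum_{\substack{\sigma\in\aff_h\\ \sigma(i)=i+L}}\sgn(\sigma)\prod_{j\in[h]\setminus\{i\}}M_{j,\sigma(j)}(0).
\]
In the inner sum write $\sigma=\sigma_{i,L}\,\pi$, so that $\pi$ fixes $i+h\Z$ pointwise. Listing $\Z\setminus(i+h\Z)$ in increasing order identifies the group of such $\pi$ with $\aff_{h-1}$, and this identification preserves signs. Under the same listing, the points $S_{\sigma_{i,L}(j)}$ and the points $E_j(0)$ form staircases of period $(h-1,\tau)$. By \eqref{e:Mzero} and Lemma~\ref{lem:LGV}, the inner sum equals $(-1)^LN_{i,L}$. This sign cancels the one in \eqref{e:Mprime}.
\end{proof}

\begin{example}
Take $h=w=2$, $\mu_i=2-i$ and $\lambda_i=6-i$. Then $\lambda/\mu$ is the ordinal sum of four antichains of size two. For each $i$ the nonzero terms are $N_{i,1}=N_{i,2}=1$, so
\[
c(\lambda/\mu)=2B(5,2)+2B(6,3)=\tfrac{1}{15}+\tfrac1{84}=\tfrac{11}{140}.
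\]
This agrees with \eqref{e:descents}, where $n=8$ and $w_k=\binom4k$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:reduction}, it suffices to show that $c(\lambda/\mu)\ge0$ for every connected cylindric skew shape. If $h=1$, the shape is a chain. If some row is empty, then no cell above that row is comparable to a cell below it, and the shape is an ordinary skew shape. Theorem~\ref{thm:FMP} covers both cases, and Theorem~\ref{thm:cyl} covers the rest.
\end{proof}

%
\section{Shifted shapes}
%
\label{sec:shifted}

For strict partitions $\mu\subseteq\lambda$, the \emph{shifted skew shape} $\lambda/\mu$ is the set of cells $(i,j)$ with $i+\mu_i\le j<i+\lambda_i$, ordered as a subset of $\Z^2$. Its convex subposets are again shifted skew shapes. A connected shifted skew shape with no diagonal cell $(i,i)$ is an ordinary skew shape.

For the rest of this section, $D=\lambda/\mu$ is connected and contains a diagonal cell. After a translation, we may assume that its nonempty rows are $1,\ldots,h$ and that
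\[
\lambda_1>\cdots>\lambda_h>0,\qquad \mu_1>\cdots>\mu_p>0=\mu_{p+1}=\cdots=\mu_h .
\]
Thus $d=h-p\ge1$ rows meet the diagonal. Connectedness means that $\lambda_{i+1}\ge\mu_i$ for all $i<h$. We put $a_i=i+\lambda_i$, so that row $i$ ends in column $a_i-1$ and
\begin{equation}\label{e:a}
a_1\ge a_2\ge\cdots\ge a_h\ge h+1 .
\end{equation}

\subsection{A random walk}

Let $D^\circ$ be the set of cells $(i,j)\in D$ such that $(i-1,j-1)\in D$. Its diagonal cells are the $(b,b)$ with $p+2\le b\le h$.

\begin{definition}
Let $0\le x\le1$ and $p+2\le b\le h$. Start a walk at the cell $(b,b)$. At each step, independently, move one row up with probability $x$, or one column right with probability $1-x$. Let $\pi_b(x)$ be the probability that the first step to leave $D^\circ$ is a step to the right.
\end{definition}

\begin{theorem}\label{thm:shifted}
With $\omega_b(x)=x^{\lambda_1-b}(1-x)^{b-1}$, we have
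\begin{equation}\label{e:shifted}
c(D)=\int_0^1\Big(\omega_h(x)+\sum_{b=p+2}^h\big(\omega_{b-1}(x)-\omega_b(x)\big)\,\pi_b(x)\Big)\,dx .
\end{equation}
\end{theorem}

\begin{example}
For $\lambda=(3,2,1)$ and $\mu=\varnothing$ we have $D^\circ=\{(2,2),(2,3),(3,3)\}$. Hence $\pi_2=(1-x)^2$ and $\pi_3=(1-x)(1+x)$, and \eqref{e:shifted} gives $\frac13-\frac1{60}-\frac{11}{60}=\frac2{15}$. This agrees with \eqref{e:descents}, where $n=6$ and $w_0=w_1=1$.
\end{example}

Although the terms of the sum in \eqref{e:shifted} may be negative, the formula gives positivity at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix $0<x<1$. The differences
\begin{equation}\label{e:omega}
\omega_{b-1}(x)-\omega_b(x)=x^{\lambda_1-b}(1-x)^{b-2}(2x-1)
\end{equation}
all have the same sign, and their sum over $p+2\le b\le h$ is $\omega_{p+1}(x)-\omega_h(x)$. Since $0\le\pi_b(x)\le1$, the integrand in \eqref{e:shifted} lies between $\omega_h(x)$ and $\omega_{p+1}(x)$. Both are positive, so $c(D)>0$. Theorem~\ref{thm:FMP} covers the connected shapes with no diagonal cell, and Proposition~\ref{prop:reduction} completes the proof.
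\end{proof}

The remainder of the section proves Theorem~\ref{thm:shifted}.

\subsection{Two lemmas on binomial coefficients}

For a polynomial $u$, let $\nabla u(z)=u(z)-u(z+1)$. For integers $i\le a$, define
\[
u_{i,a}(z)=\binom{a-z}{a-i}.
\]
The roots of this polynomial are $i+1,\ldots,a$. We have $u_{i,a}(z+1)=u_{i-1,a-1}(z)$, and $\nabla u_{i,a}=u_{i,a-1}$ for $a>i$. At a root $z$,
\begin{equation}\label{e:uprime}
u_{i,a}'(z)=(-1)^{z-i}B(z-i,\ a-z+1).
\end{equation}

\begin{lemma}\label{lem:parts}
Let $i\le j\le\min(a,e)$, and let $S$ be a polynomial with $\nabla S=u_{i,a}\,u_{j,e}$. For every integer $z$ with $j+1\le z\le\min(a,e)+1$, we have
\[
-S'(z)=(-1)^{j-i}B(a-j+1,\ e-i+1).
\]
\end{lemma}

\begin{proof}
The product $u_{i,a}u_{j,e}$ has double roots at $j+1,\ldots,\min(a,e)$. So $S'$ takes a single value on the stated range, and we may take $z=j+1$.

We use induction on $e-j$. If $e=j$, then $S=u_{i,a+1}$ up to a constant, and the claim is \eqref{e:uprime}. If $e>j$, then
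\[
\nabla(u_{i,a+1}\,u_{j,e})=u_{i,a}\,u_{j,e}+u_{i-1,a}\,u_{j,e-1},
\]
and $u_{i,a+1}u_{j,e}$ has a double root at $j+1$. Thus replacing $(i,e)$ by $(i-1,e-1)$ negates $S'(j+1)$. It also negates the claimed value.
\end{proof}

From now on write $u_i=u_{i,a_i}$ for $i\in[h]$. By \eqref{e:a},
\begin{equation}\label{e:vanish}
u_i(z)=0\qquad\text{for all integers $z$ with } i+1\le z\le h+1 .
\end{equation}
For $1\le m<h$ put
\[
\nu_m=\max(\mu_m,1),\qquad \ell_{m+1}=m+1+\nu_m,\qquad K_m(u)=(\nabla^{\nu_m}u)(m+1).
\]
For $2\le j\le b\le h$, let $n_{bj}$ be the number of integer sequences
\begin{equation}\label{e:nbj}
c_{b-1}\le c_{b-2}\le\cdots\le c_j\qquad\text{with}\qquad \ell_i\le c_i<a_{i+1}\ \text{ for } j\le i<b .
\end{equation}
In particular $n_{bb}=1$. Define
\[
r_1=u_1,\qquad r_b=\sum_{j=2}^b(-1)^{b-j}\,n_{bj}\,u_j\quad(2\le b\le h).
\]

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}
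\item For $1\le m<h$ and $b\in[h]$, we have $K_m(r_b)=1$ if $b=m+1$, and $K_m(r_b)=0$ otherwise.
\item For $p+2\le b\le h$, we have $\pi_b(x)=\sum_{j=2}^b n_{bj}\,x^{b-j}(1-x)^{a_j-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functional $K_m$ uses the values of $u$ at $m+1,\ldots,m+1+\nu_m$. We have $\nu_m<\lambda_m$, so these are roots of $u_j$ for every $j\le m$. Hence $K_m(u_j)=0$ for $j\le m$.

For $j>m$, the value $K_m(u_j)$ is $\binom{a_j-\ell_{m+1}}{\lambda_j-\nu_m}$ if $\lambda_j\ge\nu_m$, and is $0$ otherwise. Connectedness gives $\lambda_{m+1}\ge\nu_m$, so in all cases $K_m(u_j)$ is the number of sequences
\begin{equation}\label{e:strict}
a_j>c_{j-1}>\cdots>c_{m+1}\ge\ell_{m+1},
\end{equation}
where the empty sequence is counted once when $j=m+1$. This proves the claim for $b\le m+1$.

Let $b>m+1$. Since $\ell_{i+1}\le\ell_i+1$ and $a_{i+1}\le a_i$, a sequence \eqref{e:strict} also satisfies $\ell_i\le c_i<a_{i+1}$ for each $i$. Therefore $K_m(r_b)$ is a signed count of pairs. A pair consists of a sequence $(c_{b-1},\ldots,c_{m+1})$ with $\ell_i\le c_i<a_{i+1}$ for all $i$, and a cut of it into a weakly increasing initial part and a strictly decreasing final part. A nonempty sequence with one such cut has exactly two, since its peak may go in either part. The two have opposite signs, so $K_m(r_b)=0$.

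(2) Row $i\ge2$ of $D^\circ$ occupies the columns from $i+\mu_{i-1}$ to $a_i-1$, and row $1$ is empty. Consider a walk that stays in $D^\circ$ until it steps right out of row $j$. Let $c_i$ be the column in which it moves from row $i+1$ to row $i$. The conditions on these columns are exactly \eqref{e:nbj}. Indeed, for $i\le p+1$ we have $\ell_i=i+\mu_{i-1}$. For $i>p+1$, both sets of lower bounds reduce to $c_{b-1}\ge b$. Such a walk has $b-j$ steps up and $a_j-b$ steps right, which gives the formula.
\end{proof}

For $m>p$ we have $K_m(u)=\nabla u(m+1)$. So Lemma~\ref{lem:dual}(1) and \eqref{e:vanish} give, for $b\in[h]$ and integers $p+2\le z\le h+1$,
\begin{equation}\label{e:step}
r_b(z)=\begin{cases}1&\text{if } z\le b,\\ 0&\text{if } z>b.\end{cases}
\end{equation}

\subsection{A Pfaffian}

Let $t\ge h$ be an integer, and let $f\colon D\to[t]$ be order preserving. Encode row $i$ as a path ending at $E_i=(\lambda_i,t+i)$, in which the cell $(i,j)$ gives the east step ending at $(j-i+1,\ f(i,j)+i)$. For $i\le p$ we start the path at $(\mu_i,i+1)$. For $i>p$ we start it at $(1,\ f(i,i)+i)$, just after the step given by the diagonal cell.

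As in Section~\ref{sec:cyl}, the column inequalities say that the paths are disjoint. We obtain a bijection with the families of disjoint paths that end at $E_1,\ldots,E_h$ and start at
\[
(\mu_1,2),\ \ldots,\ (\mu_p,p+1),\ (1,y_1),\ \ldots,\ (1,y_d)
\]
for some $p+2\le y_1<\cdots<y_d\le t+h$.

The number of paths from $(\mu_m,m+1)$ to $E_i$ is $G_m(u_i)$, where
\[
G_m(u)=(\nabla^{\mu_m}u)(m+1-t).
\]
The number of paths from $(1,y)$ to $E_i$ is $\nabla u_i(y-t)$. This remains true for $t+i<y\le t+h$, by \eqref{e:vanish}. By ($*$) and the Lindstr\"om--Gessel--Viennot lemma,
\begin{equation}\label{e:sumdet}
\Omega_D(t)=\sum_{y_1<\cdots<y_d}\det\Big(G_1(u_i),\ldots,G_p(u_i),\ \nabla u_i(y_1-t),\ldots,\nabla u_i(y_d-t)\Big)_{i\in[h]} .
\end{equation}
The change from the $u_i$ to the $r_i$ is unitriangular, so we may replace each $u_i$ by $r_i$.

At $t=0$ we have $G_m=K_m$ for $m\le p$. By Lemma~\ref{lem:dual}(1), the $p\times p$ matrix $\Gamma(t)=(G_m(r_i))$, with $2\le i\le p+1$, is the identity at $t=0$. Moreover $G_m(r_b)$ vanishes at $t=0$ for every $b$ in
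\[
A=\{1\}\cup\{p+2,\ldots,h\}.
\]
So for $b\in A$ there are rational functions $\gamma_{bi}(t)$, vanishing at $t=0$, such that
\[
v_b=r_b-\sum_{i=2}^{p+1}\gamma_{bi}(t)\,r_i
\]
is killed by $G_1,\ldots,G_p$. Replace $r_b$ by $v_b$ and move the first row down past the next $p$ rows. The matrix becomes block triangular, and for large $t$ the determinant in \eqref{e:sumdet} equals
\[
(-1)^p\,\det\Gamma(t)\ \det\big(\nabla v_b(y_k-t)\big)_{b\in A,\ k\in[d]} .
\]

We now use the minor summation formula \cite{Oka89,Ste90}. It states that the sum of the maximal minors of a matrix $(m_{by})$ with $d$ rows is the Pfaffian of the skew-symmetric matrix with entries
\[
\sum_{y<y'}(m_{by}m_{b'y'}-m_{b'y}m_{by'}).
\]
When $d$ is odd, one first adjoins a last index $\infty$ with $(b,\infty)$ entry $\sum_y m_{by}$.

For $u,v$ in the span of $u_1,\ldots,u_h$, let $S_{u,v}$ be the polynomial determined by
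\[
\nabla S_{u,v}(z)=u(z)v(z+1)-v(z)u(z+1),\qquad S_{u,v}(h+1)=0 .
\]
Since $u(h+1)=v(h+1)=0$, the sums telescope, and the entries of our Pfaffian are the values on the $v_b$ of
\[
Q(u,v)=S_{u,v}(p+2-t),\qquad Q(u,\infty)=u(p+2-t).
\]
Therefore
\begin{equation}\label{e:pfaffian}
\Omega_D(t)=(-1)^p\,\det\Gamma(t)\ \Pf\big(Q(v_b,v_{b'})\big)_{b,b'\in A},
\end{equation}
with the index $\infty$ adjoined if $d$ is odd. This holds for all large integers $t$, and hence as an identity of rational functions.

\subsection{The linear coefficient of a shifted shape}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
We expand \eqref{e:pfaffian} at $t=0$. There
\[
Q(u,v)=\sum_{z=p+2}^h\big(u(z)v(z+1)-v(z)u(z+1)\big),\qquad Q(u,\infty)=u(p+2).
\]
By \eqref{e:step}, the entries $Q(r_b,r_{b'})$ and $Q(r_b,\infty)$ equal $1$ at $t=0$ when $p+2\le b<b'$. Any entry that involves an $r_i$ with $i\le p+1$ vanishes at $t=0$. Since the $\gamma_{bi}$ also vanish there, the first row of the Pfaffian satisfies
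\[
Q(v_1,v_b)=Q(u_1,r_b)+O(t^2),\qquad Q(v_1,\infty)=Q(u_1,\infty)+O(t^2),
\]
and each of these entries is $O(t)$. All other entries above the diagonal are $1+O(t)$.

A Pfaffian with every entry above the diagonal equal to $1$ has value $1$. So we may expand along the first row, where the index $b$ occupies position $b-p$. Put
\[
R=\sum_{b=p+2}^h(-1)^b\,r_b,\qquad S=S_{u_1,R},
\]
and let $\varepsilon=1$ if $d$ is odd and $\varepsilon=0$ if $d$ is even. The expansion gives
\begin{equation}\label{e:first}
c(D)=-S'(p+2)-\varepsilon\,(-1)^p\,u_1'(p+2).
\end{equation}

Next we move the point of evaluation from $p+2$ to $h+1$. By \eqref{e:vanish},
\[
S'(p+2)-S'(h+1)=\sum_{z=p+2}^h\big(u_1'(z)R(z+1)-R(z)u_1'(z+1)\big).
\]
By \eqref{e:step}, for $p+2\le z\le h+1$ the value $R(z)$ is $(-1)^h$ if $z\equiv h\pmod 2$, and is $0$ otherwise. The sum therefore telescopes to $(-1)^h\big(\varepsilon\,u_1'(p+2)-u_1'(h+1)\big)$. When $\varepsilon=1$, the integers $h$ and $p$ have opposite parity, so the two terms containing $u_1'(p+2)$ cancel in \eqref{e:first}. Using \eqref{e:uprime}, we obtain
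\begin{equation}\label{e:second}
c(D)=(-1)^hu_1'(h+1)-S'(h+1)=\int_0^1\omega_h(x)\,dx-S'(h+1).
\end{equation}

It remains to compute $S'(h+1)$. For $2\le j\le h$,
\[
\nabla S_{u_1,u_j}=u_{1,a_1}\,u_{j-1,a_j-1}-u_{0,a_1-1}\,u_{j,a_j}.
\]
By \eqref{e:a}, Lemma~\ref{lem:parts} applies to both products at $z=h+1$. It gives
\begin{align*}
-S_{u_1,u_j}'(h+1)&=(-1)^j\big(B(a_1-j+2,\,a_j-1)-B(a_1-j,\,a_j+1)\big)\\
&=(-1)^j\int_0^1x^{\lambda_1-j}(1-x)^{a_j-2}(2x-1)\,dx .
\end{align*}
Since $R=\sum_{b=p+2}^h\sum_{j=2}^b(-1)^jn_{bj}u_j$, we conclude from \eqref{e:omega} and Lemma~\ref{lem:dual}(2) that
\begin{align*}
-S'(h+1)&=\sum_{b=p+2}^h\sum_{j=2}^bn_{bj}\int_0^1x^{\lambda_1-j}(1-x)^{a_j-2}(2x-1)\,dx\\
&=\sum_{b=p+2}^h\int_0^1\big(\omega_{b-1}(x)-\omega_b(x)\big)\pi_b(x)\,dx .
\end{align*}
Substituting this into \eqref{e:second} proves \eqref{e:shifted}.
\end{proof}

%
\section{Posets of width two}
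%
\label{sec:width}

Let $\P_m$ be the poset in Theorem~\ref{thm:main}(3). It is a union of two chains, and it has $n=2m$ elements. We write $(N)_k=N(N-1)\cdots(N-k+1)$.

\begin{theorem}\label{thm:width}
For $m\ge6$ and $N=2m-2$, we have
\[
n(n-1)\,c(\P_m)=10\,\frac{(m-1)_4}{(N)_4}-1+\frac{32}{N}-\frac{216}{(N)_2}+\frac{384}{(N)_3}-\frac{120}{(N)_4}.
\]
\end{theorem}

\begin{proof}
Give $x_r$ the label $r$ and $y_s$ the label $m+s$. This labeling is natural. The descents of a shuffle of the two chains are the places where some $y_s$ is immediately followed by some $x_r$. Recording the pairs $(r,s)$ identifies shuffles with subsets of $[m]\times[m]$ that strictly increase in both coordinates. The generating function by size for such subsets of an $a\times b$ rectangle is
\[
R_{a,b}(q)=\sum_k\binom ak\binom bk q^k .
\]

A shuffle violates $x_1\prec y_{m-4}$ exactly when its subset contains a pair $(1,s)$ with $s\ge m-4$. It violates $x_5\prec y_m$ exactly when its subset contains a pair $(r,m)$ with $r\le5$. Each of these two events has generating function
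\[
V=q\sum_{j=0}^4R_{m-1,j}=\sum_{k=0}^4\binom{m-1}k\binom5{k+1}q^{k+1}.
\]
Both events occur if the subset is $\{(1,m)\}$, or if it begins with $(1,s)$ and ends with $(r,m)$, where $m-4\le s<m$ and $1<r\le5$. So their intersection has generating function
\[
U=q+q^2\sum_{i,j=0}^3R_{i,j}=q+\sum_{k=0}^3\binom4{k+1}^2q^{k+2}.
\]
By inclusion--exclusion, the descent polynomial of $\P_m$ is $R_{m,m}-2V+U$.

By \eqref{e:descents}, the number $n(n-1)c(\P_m)$ is obtained from this polynomial by the linear map
\[
\phi(q^k)=(-1)^k\,\frac{k!\,(n-1-k)!}{(n-2)!}.
\]
We have $\phi(R_{m,m})=0$, because $R_{m,m}$ is the descent polynomial of a disconnected poset with $n$ elements. Next,
\[
-2\phi(V)=10\sum_{k=0}^4(-1)^k\binom4k\frac{(m-1)_k}{(N)_k}=10\,\frac{(m-1)_4}{(N)_4}.
\]
For the last equality, note that both the sum and the final quotient give the probability that a random $(m-1)$-subset of $[N]$ avoids four given points. Finally,
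\[
\phi(U)=-1+\sum_{k=0}^3(-1)^k\binom4{k+1}^2\frac{(k+2)!}{(N)_{k+1}}.
\]
Adding these contributions gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We have $(m-1)_4/(N)_4<1/16$, and the last three terms in Theorem~\ref{thm:width} have a negative sum. Hence
\[
n(n-1)\,c(\P_m)<\frac58-1+\frac{16}{m-1},
\]
and the right side is negative for $m\ge44$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:width} gives $c(\P_m)\sim-3/(8n^2)$ as $m\to\infty$. The counterexample concerns $\Omega_\P(t)$. It does not decide whether $\Omega_\P(t+1)$ has nonnegative coefficients for every poset of width two, and we leave that question open.
\end{remark}

%
\section{Two applications}
%
\label{sec:applications}

\subsection{Ehrhart positivity}

For a map $\rho$ from $\P$ to the positive integers, let
\[
\mathcal{O}(\P,\rho)=\{x\in\mathbb{R}^\P:\ 0\le x_v\le\rho(v)\text{ for all }v,\ \ x_u\le x_v\text{ whenever }u\prec v\}.
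\]
This is a lattice polytope. For $\rho=1$ it is the order polytope of \cite{Sta86}.

\begin{corollary}\label{cor:ehrhart}
If $\P$ is a cylindric or shifted skew shape, then for every $\rho$ the Ehrhart polynomial of $\mathcal{O}(\P,\rho)$ has nonnegative coefficients.
\end{corollary}

\begin{proof}
Let $m_1<\cdots<m_r$ be the values of $\rho$. Define $\beta$ by $\rho(v)=m_{\beta(v)}$, and let $\alpha=1$. Adding $1$ to each coordinate shows that the number of lattice points in $t\,\mathcal{O}(\P,\rho)$ is
\[
\Omega_\P^{\alpha,\beta}\big(tm_1+1,\ t(m_2-m_1),\ \ldots,\ t(m_r-m_{r-1})\big).
\]
By Theorem~\ref{thm:main}, this polynomial in $t$ has nonnegative coefficients.
\end{proof}

\subsection{Hilbert polynomials}

The Schubert varieties of the spinor variety $OG(n,2n)$ are indexed by strict partitions inside a staircase. By standard monomial theory \cite{Ses78,BL03}, the Richardson variety indexed by $\mu\subseteq\lambda$ has the following property in the spinor embedding. The degree $t$ part of its coordinate ring has a basis indexed by the multichains $\mu\subseteq\nu^1\subseteq\cdots\subseteq\nu^t\subseteq\lambda$ of strict partitions. There are $\Omega_{\lambda/\mu}(t+1)$ such multichains, so Theorem~\ref{thm:main}(2) gives the following.

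\begin{corollary}\label{cor:hilbert}
The Hilbert polynomial of every Richardson variety in a spinor variety, and in particular of every Schubert variety there, has nonnegative coefficients.
\end{corollary}

\begin{remark}
The corresponding statement for the Grassmannian follows in the same way from \cite{FMP25}. Our arguments do not cover the two exceptional minuscule posets, of types $E_6$ and $E_7$. It would be interesting to have a uniform formula for the linear coefficient of a convex subposet of a minuscule poset that contains both Theorem~\ref{thm:FMP} and Theorem~\ref{thm:shifted}.
\end{remark}

\end{document}
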